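\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{st}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\nm}{\nabla_{\mathrm m}}

\begin{document}

\title{Flat characteristic classes up to homotopy: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This note gives a short proof of Crainic's theorem on the characteristic classes of flat connections up to homotopy \cite[Theorem 2]{Cr}. We also prove its application, which identifies the intrinsic classes of a Lie algebroid \cite{Fe} with those of the adjoint representation \cite{ELW}. Our theorems are numbered as in \cite{Cr}.

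The heart of the theorem is that a sum of three Chern--Simons forms has a cohomology class independent of two choices, a connection and a metric. The proof in \cite{Cr} uses a differential calculus of non-linear forms, transgressions over simplices, and a Stokes formula for them (see also \cite{Ba}). A change of connection is handled by four transgressions over triangles. A change of metric takes a computation for flat connections, followed by a reduction to the flat case. The later account \cite{CF}, summarized in \cite[Section 2]{Fr}, keeps the transgressions over simplices. The version for flat super-connections \cite{GM}, \cite[Section 7]{Me} uses a triangle identity for Chern--Simons forms and a separate computation of gauge invariance. For ordinary connections too, independence of the metric has been derived from gauge invariance \cite[Lemma 3]{Be}.

None of these tools is needed, because \emph{both independence statements follow from the fact that the form is closed}. We first replace the connection up to homotopy by an ordinary one, which leaves the form itself unchanged. The form is then closed by a telescoping sum, whatever the auxiliary connection and metric. In particular it is closed on a cylinder along which both vary, and this proves independence (Lemma \ref{key}). The auxiliary connection is now free of any compatibility with the differential of the complex. We may therefore take it to be metric, and the remaining parts of the theorem become substitutions in one formula.

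The ingredients have earlier sources. The use of adjoint connections follows \cite{BL}, and deforming auxiliary data along a cylinder is a standard device for secondary classes \cite{Le, BL}. Lemma \ref{basic} is classical. Lemmas \ref{lin} and \ref{inv} adapt arguments of \cite{Cr, Ch}, and are proved here in full. Our contribution is the shortcut just described.

\section*{Chern--Simons forms}

We fix a Lie algebroid $\g$ over $M$, with anchor $\rho$. The case of manifolds is $\g=TM$. By a \emph{form} we mean a section of $\Lambda\g^*$, possibly with complex coefficients. We write $d$ for the differential and $H^*(\g)$ for the real cohomology.

Let $E=E^0\oplus E^1$ be a real or complex super-vector bundle over $M$. A \emph{non-linear connection} assigns to $X\in\Gamma\g$, in an $\mathbb R$-linear and local way, an even linear operator $\nabla_X$ on $\Gamma E$ with $\nabla_X(f\sigma)=f\nabla_X\sigma+\rho(X)(f)\sigma$. The word \emph{connection} alone means that $\nabla_{fX}=f\nabla_X$ as well. The curvature
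\[ k_\nabla(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]} \]
takes values in the even bundle endomorphisms of $E$, as does the difference of two non-linear connections. Multiplying alternating maps by the shuffle formula, we put, for $p\geq1$,
\begin{equation}\label{cs}
ch_p(\nabla)=\Tr_s(k_\nabla^p),\qquad
cs_p(\nabla_0,\nabla_1)=p\int_0^1\Tr_s(a\,k_t^{p-1})\,dt .
\end{equation}
Here $\Tr_s$ is the super-trace, $a=\nabla_1-\nabla_0$, and $k_t$ is the curvature of $\nabla_0+ta$. This $cs_p$ is the fiber integral used in \cite{Cr}, since the integrand is the coefficient of $dt$ in $\Tr_s((k_t+dt\wedge a)^p)$. In general the expressions (\ref{cs}) are only $\mathbb R$-multilinear. For connections they are forms.

Metrics are Euclidean or Hermitian, with $E^0\perp E^1$. The adjoint $\nabla^h$ of $\nabla$ for a metric $h$ is defined by
\begin{equation}\label{adj}
\rho(X)\,h(\sigma,\tau)=h(\nabla_X\sigma,\tau)+h(\sigma,\nabla^h_X\tau).
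\end{equation}
The map $\nabla\mapsto\nabla^h$ is an affine involution. A connection is \emph{metric} if it is fixed by this map for some $h$. For instance, $\frac12(\nabla+\nabla^h)$ is metric for any connection $\nabla$.

\begin{lem}\label{basic}
For non-linear connections, $cs_p(\nabla_1,\nabla_0)=-cs_p(\nabla_0,\nabla_1)$ and
\begin{equation}\label{conj}
ch_p(\nabla^h)=(-1)^p\,\overline{ch_p(\nabla)},\qquad
cs_p(\nabla_0^h,\nabla_1^h)=(-1)^p\,\overline{cs_p(\nabla_0,\nabla_1)}.
\end{equation}
For connections, $ch_p(\nabla)$ is closed and
\begin{equation}\label{trans}
d\,cs_p(\nabla_0,\nabla_1)=ch_p(\nabla_1)-ch_p(\nabla_0).
\end{equation}
\end{lem}

\begin{proof}
Antisymmetry is the substitution $t\mapsto1-t$. Applying (\ref{adj}) twice gives $k_{\nabla^h}=-k_\nabla^*$. So passing to adjoints replaces $a$ and $k_t$ by $-a^*$ and $-k_t^*$. Now (\ref{conj}) follows from $\Tr_s(z^*)=\overline{\Tr_s z}$ and cyclicity of the trace.

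For a connection $\nabla$, the covariant differential satisfies $d\Tr_s=\Tr_s d_\nabla$ and $d_\nabla k_\nabla=0$, so $ch_p(\nabla)$ is closed. Since $\frac{d}{dt}k_t=d_{\nabla_0+ta}(a)$, the same two identities give $\frac{d}{dt}\Tr_s(k_t^p)=p\,d\Tr_s(a\,k_t^{p-1})$. This integrates to (\ref{trans}).
\end{proof}

\section*{Connections up to homotopy and their linearization}

Let $\partial$ be an odd endomorphism of $E$ with $\partial^2=0$. For odd $b$ we write $[b,\partial]=b\partial+\partial b$. A connection, linear or not, is said to be \emph{on} $(E,\partial)$ if it commutes with $\partial$. A \emph{connection up to homotopy} is a non-linear connection on $(E,\partial)$ such that
\[ \nabla_{fX}=f\nabla_X+[H(f,X),\partial] \]
for odd endomorphisms $H(f,X)$ which are $\mathbb R$-linear and local in $f$ and $X$. We call $\nabla$ and $\nabla'$ \emph{equivalent}, written $\nabla\sim\nabla'$, if
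\[ \nabla'_X=\nabla_X+[\theta(X),\partial] \]
for odd endomorphisms $\theta(X)$ which are $\mathbb R$-linear and local in $X$. If $\nabla$ is a connection up to homotopy then so is $\nabla'$, with homotopy $H(f,X)+\theta(fX)-f\theta(X)$.

Choose sections $e_j$ of $\g$ and $\xi^j$ of $\g^*$, with locally finite supports, such that $X=\sum_j\xi^j(X)e_j$ for all $X$. To obtain them, multiply local frames and their dual frames by cut-off functions whose squares sum to $1$.

\begin{lem}\label{lin}
A connection up to homotopy $\nabla$ is equivalent to the connection
\[ \nabla^{\rm lin}_X=\sum_j\xi^j(X)\nabla_{e_j}. \]
\end{lem}

\begin{proof}
The formula defines a connection on $(E,\partial)$, and
\[ \nabla_X=\sum_j\nabla_{\xi^j(X)e_j}=\nabla^{\rm lin}_X+\Big[\sum_jH(\xi^j(X),e_j),\partial\Big].\qedhere \]
\end{proof}

\begin{lem}\label{inv}
Let $\nabla,\nabla',\nabla_0$ be non-linear connections on $(E,\partial)$ with $\nabla\sim\nabla'$. Then $ch_p(\nabla)=ch_p(\nabla')$ and $cs_p(\nabla,\nabla_0)=cs_p(\nabla',\nabla_0)$.
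\end{lem}

\begin{proof}
Let $Z$ be the algebra of even endomorphisms commuting with $\partial$. Curvatures and differences of non-linear connections on $(E,\partial)$ take values in $Z$. Let $N\subset Z$ consist of the $[b,\partial]$ with $b$ odd. For $z\in Z$,
\[ z[b,\partial]=[zb,\partial],\qquad [b,\partial]z=[bz,\partial],\qquad
[\nabla_X,[b,\partial]]=[[\nabla_X,b],\partial]. \]
So $N$ is an ideal stable under $[\nabla_X,\,\cdot\,]$. As $n=\nabla'-\nabla$ takes values in $N$,
\[ (k_{\nabla'}-k_\nabla)(X,Y)=[\nabla_X,n_Y]-[\nabla_Y,n_X]-n_{[X,Y]}+[n_X,n_Y]\in N. \]
The same applies to $(1-t)\nabla+t\nabla_0$, which changes by $(1-t)n$. Thus every factor in (\ref{cs}) is unchanged modulo $N$, and $\Tr_s$ vanishes on $N$.
\end{proof}

Since $ch_p(\nabla)=ch_p(\nabla^{\rm lin})$, we recover the result of \cite{Ch}.

\begin{st}\label{one}
For a connection up to homotopy, $ch_p(\nabla)$ is a closed form. Up to a constant, it represents the component of degree $2p$ of the Chern character $Ch^{\g}(E^0)-Ch^{\g}(E^1)$.
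\end{st}

\section*{The secondary classes}

Fix $p\geq1$ and write $c=i^{p+1}cs_p$. For a non-linear connection $\nabla$, a connection $B$ and a metric $h$ on $E$, put
\[ U(\nabla,B,h)=c(\nabla,B)+c(B,B^h)+c(B^h,\nabla^h). \]
We can now state the main theorem. As in \cite[Proposition 2]{Fr}, we assume only the consequence of flatness that is actually used.

\begin{st}\label{two}
Let $\nabla$ be a connection up to homotopy on $(E,\partial)$ with $ch_p(\nabla)=0$, for instance a flat one.
\begin{enumerate}[(i)]
\item For every connection $\nabla_0$ on $(E,\partial)$ and every metric $h$, the expression $U(\nabla,\nabla_0,h)$ is a real closed form. Its class $u_{2p-1}(E,\partial,\nabla)\in H^{2p-1}(\g)$ is independent of $\nabla_0$ and $h$.
\item For every connection $D\sim\nabla$ and every metric $h$, the form $i^{p+1}cs_p(D,D^h)$ is a real closed representative of this class.
\item The class is zero if $\nabla$ is equivalent to a metric connection.
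\item The class is unchanged when $\nabla$ is replaced by any $\nabla'\sim\nabla$.
\item The class is unchanged when $\partial$ is replaced by another differential $\partial'$ for which $\nabla$ is a connection up to homotopy.
\item Let $E$ be real. For even $p$ the class is zero. For odd $p$, every connection $D\sim\nabla$ and every metric connection $\nm$ on $E$, the form $(-1)^{(p+1)/2}cs_p(D,\nm)$ is closed and represents $\frac12u_{2p-1}(E,\partial,\nabla)$.
\end{enumerate}
\end{st}

Lemma \ref{basic} gives $\overline{c(\nabla_0,\nabla_1)}=c(\nabla_1^h,\nabla_0^h)$. So conjugation exchanges the outer terms of $U$ and fixes the middle one. Hence $U$ is always real, and
\begin{equation}\label{real}
U(\nabla,B,h)=2\re c(\nabla,B)+c(B,B^h).
\end{equation}
Since $c(B,B)=0$, for any connection $D$ we have in particular
\begin{equation}\label{special}
U(D,D,h)=c(D,D^h),\qquad U(D,\nm,h)=2\re c(D,\nm)\ \text{ if }\ \nm^h=\nm .
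\end{equation}
The proof rests on the following lemma, which involves neither $\partial$ nor anything non-linear.

\begin{lem}\label{key}
Let $D$ be a connection on $E$ with $ch_p(D)=0$. For every connection $B$ and metric $h$ on $E$, the real form $U(D,B,h)$ is closed. Its class $u(D)$ is independent of $B$ and $h$.
\end{lem}

\begin{proof}
By (\ref{trans}) and (\ref{conj}),
\begin{equation}\label{closed}
dU(D,B,h)=i^{p+1}\big(ch_p(D^h)-ch_p(D)\big)=0.
\end{equation}
Join two choices by $B_r=(1-r)B_0+rB_1$ and $h_r=(1-r)h_0+rh_1$, with $r\in I=[0,1]$. Consider the product algebroid $\g\times TI$ over $M\times I$. Its forms can be written $\alpha_r+dr\wedge\beta_r$, with differential $d\alpha_r+dr\wedge(\frac{d}{dr}\alpha_r-d\beta_r)$.

The $h_r$ define a metric $\tilde h$ on $E\times I$. Let $\tilde D$ and $\tilde B$ be the connections on $E\times I$ which act as $D$ and $B_r$ on the slice $M\times\{r\}$, and as $\frac{d}{dr}$ along $I$. The curvature of $\tilde D$ is the pull-back of $k_D$, so $ch_p(\tilde D)=0$. By (\ref{closed}) for $\g\times TI$, the real form
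\[ U(\tilde D,\tilde B,\tilde h)=\alpha_r+dr\wedge\beta_r \]
is closed, and so $\frac{d}{dr}\alpha_r=d\beta_r$. Formulas (\ref{cs}) and (\ref{adj}) commute with restriction to a slice, so $\alpha_r=U(D,B_r,h_r)$. Therefore
\[ U(D,B_1,h_1)-U(D,B_0,h_0)=d\int_0^1\beta_r\,dr.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Let $D$ be any connection equivalent to $\nabla$; one exists by Lemma \ref{lin}. Lemma \ref{inv} gives $ch_p(D)=0$ and $c(\nabla,\nabla_0)=c(D,\nabla_0)$. By (\ref{real}),
\[ U(\nabla,\nabla_0,h)=U(D,\nabla_0,h). \]
So Lemma \ref{key} proves (i), and shows that $u_{2p-1}(E,\partial,\nabla)=u(D)$ for every such $D$.

The same $D$ serves for $\nabla$ and for any $\nabla'\sim\nabla$, which gives (iv). The choice $D=\nabla^{\rm lin}$ serves for both $\partial$ and $\partial'$, which gives (v).

By Lemma \ref{key}, both forms in (\ref{special}) are real closed representatives of $u(D)$. The first gives (ii), and gives (iii) when $D=D^h$. If $E$ is real then so is $cs_p(D,\nm)$. The second form is then $0$ for even $p$ and $2(-1)^{(p+1)/2}cs_p(D,\nm)$ for odd $p$, which is (vi).
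\end{proof}

The second form in (\ref{special}) also makes it easy to compare $E$ with its cohomology. Let $z$ be an even endomorphism of a fiber $E_x$ commuting with $\partial_x$. It preserves $\Img\partial_x\subset\Ker\partial_x$, and its actions on $E_x/\Ker\partial_x$ and $\Img\partial_x$ are conjugate by an odd isomorphism. This gives Hopf's trace formula
\begin{equation}\label{hopf}
\Tr_s(z)=\Tr_s\big(z\text{ on }\Ker\partial_x/\Img\partial_x\big).
\end{equation}
The next statement is suggested in \cite{Cr}, where its $\mathbb Z$-graded acyclic case is deduced from a theorem of \cite{BL} on flat super-connections.

\begin{prop}
Let $\nabla$ be a flat connection up to homotopy on $(E,\partial)$, where $\partial$ has locally constant rank. Then $\nabla$ induces a flat connection $\nabla^{\HH}$ on $\HH=\Ker\partial/\Img\partial$, and
\[ u_{2p-1}(E,\partial,\nabla)=u_{2p-1}(\HH,0,\nabla^{\HH}). \]
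In particular, the classes of an acyclic super-complex vanish.
\end{prop}

\begin{proof}
Take a connection $D\sim\nabla$. Since each $[b,\partial]$ acts as zero on $\HH$, both induce the same $\nabla^{\HH}$, which is therefore linear and flat. Choose a graded splitting $E=\Img\partial\oplus\HH\oplus C$ whose first two summands make up $\Ker\partial$. Choose metric connections on these two, and transport the first to $C$ through the isomorphism $\partial:C\to\Img\partial$. The sum $\nm$ is metric and commutes with $\partial$. By (\ref{hopf}), $cs_p(D,\nm)=cs_p(\nabla^{\HH},\nm|_{\HH})$, and (\ref{special}) concludes the proof.
\end{proof}

\section*{Application to the adjoint representation}

Following \cite{ELW, Cr}, we call a super-complex with a flat connection up to homotopy a \emph{representation up to homotopy} of $\g$. The adjoint one is $\Ad(\g)=\g\oplus TM$, with $\g$ even, $TM$ odd, and
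\[ \partial(Y,V)=(0,\rho Y),\qquad \nabla^{\rm ad}_X(Y,V)=([X,Y],[\rho X,V]). \]
The Jacobi identity and $\rho[X,Y]=[\rho X,\rho Y]$ show that $\nabla^{\rm ad}$ is flat and commutes with $\partial$. As in \cite{Cr}, choose a $TM$-connection $\bar\nabla$ on the bundle $\g$ and put $\theta(X)(Y,V)=(\bar\nabla_VX,0)$. Then $D=\nabla^{\rm ad}+[\theta,\partial]$ is given by
\begin{equation}\label{bas}
D_X(Y,V)=\big([X,Y]+\bar\nabla_{\rho Y}X,\ [\rho X,V]+\rho\bar\nabla_VX\big),
\end{equation}
which is $C^\infty(M)$-linear in $X$. So $\nabla^{\rm ad}$ is indeed a connection up to homotopy.

We recall the two families of classes to be compared, each up to a normalizing constant.
\begin{enumerate}[(a)]
\item \emph{Classes of representations} \cite{VE}. For a flat connection $\nabla$ on an ungraded bundle, these are the classes of $\Tr(\omega^{2p-1})$, where $\omega=\nabla^h-\nabla$.
\item \emph{Intrinsic classes} \cite{Fe}. A connection $B$ on $(\Ad(\g),\partial)$ is \emph{basic} if it restricts to the Bott connections along every leaf \cite[Section 4]{Fe2}. In other words, $B_X-\nabla^{\rm ad}_X$ induces zero on $\Ker\rho_x$ and on $T_xM/\Img\rho_x$ for all $x$. For odd $p$, the intrinsic class of degree $2p-1$ is represented by the transgression between a basic and a metric connection, both viewed on the ungraded bundle $\g\oplus T^*M$. As in \cite{Cr}, the invariant polynomial is taken to be $z\mapsto\Tr(z^p)$.
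\end{enumerate}

\begin{st}
The Chern character of a representation up to homotopy vanishes in positive degrees. Up to non-zero constants, the classes $u_{2p-1}$ extend the classes {\rm (a)}, and those of $\Ad(\g)$ are the classes {\rm (b)}. More precisely, $u_{2p-1}(\Ad(\g))=0$ for even $p$, while for odd $p$
\[ u_{2p-1}(\Ad(\g))=2(-1)^{(p+1)/2}\,[cs_p(B,\nm)] \]
for every basic connection $B$ and every metric connection $\nm$.
\end{st}

\begin{proof}
The first assertion follows from Theorem \ref{one}. In case (a), $\nabla$ and $\nabla^h$ are both flat. So $d_\nabla\omega=-\omega^2$ and $k_t=(t^2-t)\omega^2$, and (\ref{cs}) becomes
\[ cs_p(\nabla,\nabla^h)=(-1)^{p-1}\frac{p!\,(p-1)!}{(2p-1)!}\Tr(\omega^{2p-1}). \]
Theorem \ref{two}(ii) now gives the comparison with (a).

Let $B$ be basic and let $D$ be the connection (\ref{bas}). Then $B-D$ acts as zero on the cohomology of every fiber, so $cs_p(D,B)=0$ by (\ref{hopf}). Hence $ch_p(B)=0$ by (\ref{trans}), and $U(D,B,h)=U(B,B,h)$ by (\ref{real}). Therefore
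\[ u_{2p-1}(\Ad(\g))=u(D)=u(B)=[\,2\re c(B,\nm)\,], \]
which gives the stated formulas. Finally, passing from $TM$ to $T^*M$ replaces $a$ and $k_t$ on that summand by minus their transposes. For odd $p$ this changes the sign of $\Tr(a\,k_t^{p-1})$. So the super-trace on $\g\oplus TM$ in $cs_p(B,\nm)$ equals the trace on $\g\oplus T^*M$ used in (b).
\end{proof}

\end{document}
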